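\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Small powers from products in progression]{A short proof of Pratt's theorem on perfect powers from products of terms in progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pratt found all nonzero solutions of
\[
n(n+d)\cdots(n+(k-1)d)=y^\ell, \qquad d\geq 1,\quad \gcd(n,d)=1,
\]
for $k$ large and $2\leq \ell\leq(\log\log k)^{1/5}$. We give a short proof of this result and of its extensions to almost perfect powers and to products with omitted terms. The main step consists of one inequality between factorials and one application of R\'emond's bound for rational points on curves. It needs no mass increment, sieve, modularity, or Roth-type theorem.
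\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and main results}

By a theorem of Erd\H{o}s and Selfridge \cite{ES}, the integer $n(n+1)\cdots(n+k-1)$ is not a perfect power when $n\geq1$ and $k\geq 2$. Erd\H{o}s conjectured that, for large $k$, the more general equation
\begin{align}\label{eq:power}
\prod_{i=0}^{k-1}(n+id)=y^\ell
\end{align}
likewise has no solution in positive integers with $\gcd(n,d)=1$ and $\ell\geq2$. Shorey and Tijdeman \cite{ST} bounded $k$ in terms of $\ell$ and the number of prime factors of $d$, and Bennett and Siksek \cite{BS} excluded prime exponents $\ell>\exp(10^k)$ for large $k$. Pratt \cite{Pratt}, building on his earlier paper \cite{Pratt24}, settled the range $\ell\leq(\log\log k)^{1/5}$ for terms of either sign. Very recently Xu \cite{Xu} extended this to all exponents, and so proved the conjecture.

Our purpose is to give a simpler proof of Pratt's three theorems. In each of them, $k_0$ denotes an effectively computable absolute constant. The first is \cite[Theorem 1.2]{Pratt}.

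\begin{theorem}\label{thm:power}
Suppose $k\geq k_0$ and $2\leq\ell\leq(\log\log k)^{1/5}$. Every solution of \eqref{eq:power} in nonzero integers $n,d,y$ with $d\geq1$ and $\gcd(n,d)=1$ has $\ell=d=2$, and either
\begin{itemize}
\item $4\mid k$ and $n=1-k$, or
\item $k$ is an odd square and $n=2-k$.
\end{itemize}
\end{theorem}

Call a nonzero integer \emph{$k$-smooth} if it has no prime factor exceeding $k$. The second result, \cite[Theorem 1.4]{Pratt}, permits a $k$-smooth factor on the right-hand side.

\begin{theorem}\label{thm:almost}
Suppose $k\geq k_0$ and $2\leq\ell\leq(\log\log k)^{1/5}$. Let $n,d,b,y$ be nonzero integers with $d\geq1$, $\gcd(n,d)=1$, $b$ $k$-smooth, and $\prod_{i=0}^{k-1}(n+id)=by^\ell$. Then the product is $k$-smooth and $|n|\leq k(d+1)$. Moreover, if $p$ is the least prime exceeding $k$, then either
\begin{itemize}
\item $d=1$, and $1\leq n\leq p-k$ or $1-p\leq n\leq -k$; or
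\item $d=2$, $n$ is odd, and $2-p\leq n\leq p-2k$.
\end{itemize}
\end{theorem}

The third result also permits the omission of terms.

\begin{theorem}\label{thm:general}
Suppose $k\geq k_0$ and $2\leq\ell\leq(\log\log k)^{1/5}$, and let $S\subseteq\{0,\ldots,k-1\}$ have at least $k-0.2k/\log k$ elements. Suppose that nonzero integers $n,d,b,y$ satisfy
\begin{align}\label{eq:general}
\prod_{i\in S}(n+id)=by^\ell,\qquad d\geq1,\quad \gcd(n,d)=1,\quad b\text{ is $k$-smooth}.
\end{align}
Then the product is $k$-smooth, $d\in\{1,2\}$, and $|n+id|\leq 5k/4$ for $0\leq i<k$.
\end{theorem}

This contains \cite[Theorem 1.5]{Pratt}, where the bounds are $d\leq3(\log k)^{3/2}$ and $|n|\leq k(d+1)$, and where $d\leq2$ is obtained if at most $k/(\log k)^3$ terms are omitted. For the smoothness assertion our proof allows as many as $k\log\log k/(3\log k)$ omissions (Proposition \ref{prop:main}).

\subsection{Comparison with earlier proofs}

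Let $a_i$ be the largest $k$-smooth divisor of $n+id$. For small exponents, both earlier proofs find many groups of terms with a large common divisor and turn these groups into rational points on a few curves. Both begin by showing that a substantial proportion of the $a_i$ have size about $k$, and this is their hardest step.

Pratt does it by a mass-increment argument, which needs its own count of rational points in two ranges \cite[Section 5]{Pratt}. He then produces the common divisors with a sieve \cite[Lemma 4.4]{Pratt}. Xu's argument for bounded exponents \cite[Section 2]{Xu} is shorter. However, it controls the $a_i$ by means of the Darmon--Merel theorem \cite{DM}, the Kelley--Meka bound in Roth's theorem \cite{KM}, and a separate count of rational points for squares.

We show that this step can be left out altogether. The one deep result we use is R\'emond's quantitative form of Faltings' theorem, a version of which is needed in both earlier proofs. We also do without the theorems of Erd\H{o}s--Selfridge \cite{ES} and Saradha \cite{Sar}, which both authors quote for the final classification. Our method does not recover Xu's result for large exponents.

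\subsection{Notation and conventions}

The letters $k$ and $\ell$ denote integers, and $k$ is large. The letters $p$ and $q$ denote primes, and $v_p$ is the $p$-adic valuation. All implied constants, and all rates of decay in $o(\cdot)$, are absolute and effective. For coprime $n$ and $d\geq1$ we put
\[
N_i=n+id,\qquad M=\max_{0\leq i<k}|N_i|.
\]

We use three standard facts about primes. They are Mertens' estimate $\sum_{p\leq x}(\log p)/p=\log x+O(1)$, Hanson's elementary bound $\prod_{p\leq x}p<3^x$ for $x\geq1$ \cite{Han}, and the prime number theorem for progressions of fixed modulus, which is effective \cite[Chapter 20]{Dav}.

\subsection{Outline of the paper}

Section \ref{sec:outline} describes the argument and the sources of its ideas. In Section \ref{sec:deduce} we state Proposition \ref{prop:main} and derive Theorems \ref{thm:general}, \ref{thm:almost} and \ref{thm:power} from it, in that order. Section \ref{sec:prop} proves the proposition.

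\section{Outline of the argument}\label{sec:outline}

A lemma of Erd\H{o}s says that, after a few indices are discarded, the product of the $a_i$ divides $k!$. This is consistent with the $a_i$ being distinct, as they are when $N_i=i+1$. We work instead with the divisor $f_i$ of $a_i$ obtained by deleting all primes up to a slowly growing bound $z$. The product of the $f_i$ is at most about $k!/z^k$, and so the $f_i$ must repeat often. This immediately gives $k^{1-o(1)}$ disjoint blocks of six indices, with $f_i$ equal to a constant $f$ on each block. In most blocks the gaps are small multiples of $f$.

Within a block, the ratio of two terms is an $\ell$-th power, apart from a sign and powers of primes up to $z$. These powers may be enormous, but only their exponents modulo $\ell$ matter. Hence each block with small gaps gives a rational point on one of a few curves with small coefficients. R\'emond's theorem allows only $k^{o(1)}$ such points, so two blocks give the same point. That coincidence forces $M<k^2$, which leaves no room for the $\ell$-th power of a prime exceeding $k$.

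Several of these ideas are borrowed. Bombieri, Granville and Pintz \cite{BGP} bounded the number of squares in a progression by attaching rational points to clusters of squares. Dividing a group of terms by a common factor and then applying R\'emond's theorem is Pratt's idea \cite{Pratt24,Pratt}. Xu \cite[Lemma 2.2]{Xu} uses groups of six for every exponent, and creates repetitions by removing one small prime from each $a_i$ once he knows that $a_i\asymp k$. Sharpening the factorial bound by removing small primes goes back to the treatment of squares in \cite{Erd39,ES}. What we add is that the factorial bound for the $f_i$ produces the groups by itself, with no information on individual $a_i$, and that a single repeated point bounds the whole progression.

\section{Preliminaries, and deduction of the main theorems}\label{sec:deduce}

Every divisor of $N_i$ is coprime to $d$, so
\begin{align}\label{eq:gcd}
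\gcd(N_i,N_j)\mid i-j\qquad(i\neq j).
\end{align}
In particular, a prime $p>k$ divides at most one of $N_0,\ldots,N_{k-1}$. Thus \eqref{eq:general} implies
\begin{align}\label{eq:large primes}
\ell\mid v_p(N_i)\qquad(i\in S,\ p>k).
\end{align}

The following lemma is due to Erd\H{o}s \cite{Erd55}.

\begin{lemma}\label{lem:erdos}
Let $S\subseteq\{0,\ldots,k-1\}$ be nonempty, with $N_i\neq0$ for $i\in S$. There is a set $I\subseteq S$ such that $|I|\geq|S|-\pi(k)$ and
\[
\sum_{i\in I}v_p(N_i)\leq v_p(k!)\qquad\text{for all }p\leq k.
\]
\end{lemma}

\begin{proof}
For each $p\leq k$, mark one index of $S$ at which $v_p(N_i)$ is greatest, and let $I$ be the set of unmarked indices. By \eqref{eq:gcd}, at most $\lfloor k/p^e\rfloor+1$ indices $i\in S$ have $p^e\mid N_i$. If there are any, the index marked for $p$ is one of them, so at most $\lfloor k/p^e\rfloor$ lie in $I$. Now sum over $e\geq1$.
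\end{proof}

All three theorems rest on the next statement.

\begin{proposition}\label{prop:main}
Let $k$ be sufficiently large and $2\leq\ell\leq(\log\log k)^{1/5}$. Suppose that \eqref{eq:general} holds in nonzero integers for a set $S\subseteq\{0,\ldots,k-1\}$ with
\[
|S|\geq k-\frac{k\log\log k}{3\log k}.
\]
Then $M<k^2$, and $N_i$ is $k$-smooth for every $i\in S$.
\end{proposition}

The passage from smoothness to the bounds on $d$ and $M$ follows \cite[Section 5]{Xu}.

\begin{proof}[Proof of Theorem \ref{thm:general} assuming Proposition \ref{prop:main}]
The proposition gives the smoothness. Hence the set $I$ of Lemma \ref{lem:erdos} satisfies
\[
\prod_{i\in I}|N_i|\leq k!,\qquad r:=|I|=k-O(k/\log k).
\]
The smallest factor in this product lies between $1$ and $k^{k/r}\ll k$. The $j$-th smallest is at least $(j-1)d/2$, because the terms are spaced $d$ apart. Therefore
\[
(d/2)^{r-1}\leq\frac{k!}{(r-1)!}\leq k^{k-r+1}=e^{O(k)}.
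\]
It follows that $d\ll1$, and then that $M\leq\min_{i\in I}|N_i|+kd\ll k$.

Let $\lambda$ be the total length of the part of $[N_0,N_{k-1}]$ outside $[-k,k]$. Since $d\ll1$ and $M\ll k$, the prime number theorem for the classes $\pm n$ modulo $d$ shows that $|N_i|$ is a prime exceeding $k$ for
\[
\frac{\lambda}{\phi(d)\log k}+o\Big(\frac{k}{\log k}\Big)
\]
indices $0\leq i<k$. None of these belongs to $S$, so $\lambda\leq(0.2+o(1))\phi(d)k\leq\phi(d)k/4$. If $d\geq3$, then $d-2\geq\phi(d)/2$, and we obtain the contradiction
\[
\lambda\geq(k-1)d-2k\geq\phi(d)k/2-O(1).
\]
Thus $d\leq2$ and $\lambda\leq k/4$. The interval $[N_0,N_{k-1}]$ is longer than $\lambda$, so it meets $[-k,k]$, and $M\leq k+\lambda\leq5k/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
By Theorem \ref{thm:general}, all terms are $k$-smooth, $d\leq2$, and $|n|\leq M\leq5k/4$. If $d=2$ then $n$ is odd, so in either case every odd integer of $[N_0,N_{k-1}]$ is a term. This interval therefore contains neither $p$ nor $-p$. It meets $[-k,k]$, since its length is at least $k-1$ and $M\leq5k/4$. Hence
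\[
-p<n\qquad\text{and}\qquad n+(k-1)d<p.
\]
For $d=2$ this is the stated range, by parity. For $d=1$ we also have $n\geq1$ or $n\leq-k$, because no term vanishes.
\end{proof}

For Theorem \ref{thm:power} we need an easy fact about short products of odd numbers. Much more is known \cite{Sar}, but the method of Erd\H{o}s \cite{Erd39} gives what we need directly.

\begin{lemma}\label{lem:odd}
If $t\geq1$ and $m\geq t^2$ is odd, then $m(m+2)\cdots(m+2t)$ is not a square.
\end{lemma}

\begin{proof}
Suppose it is, and write $m+2j=s_jy_j^2$ with $s_j$ squarefree and $y_j\geq1$. If $s_i=s_j$ with $i<j$, then $2t\geq s_i(y_j^2-y_i^2)>2s_iy_i\geq2\sqrt m$, which is false. So the $s_j$ are distinct odd numbers, and their product is at least $1\cdot3\cdots(2t+1)>2^t\,t!$.

An odd prime $p$ divides at most $\lfloor t/p\rfloor+1$ of the numbers $m+2j$. If $p>t$, it therefore divides no $s_j$, as the product is a square. Hence
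\[
2^t\,t!<\prod_{j=0}^t s_j\leq\frac{t!}{2^{v_2(t!)}}\prod_{3\leq p\leq t}p\leq t!\cdot\frac{t+1}{2^t}\cdot\frac{3^t}{2}.
\]
Here we used that $t-v_2(t!)$, the binary digit sum of $t$, is at most $\log_2(t+1)$. We conclude that $(4/3)^t<(t+1)/2$. But $(4/3)^t\geq1+t/3+t(t-1)/18>(t+1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Theorem \ref{thm:general} gives $d\leq2$ and $M\leq5k/4$. Choose a prime $q\in(5k/8,k)$. It divides some term, and its only nonzero multiples in $[-M,M]$ are $\pm q$. As the product is an $\ell$-th power, both $q$ and $-q$ are terms and $\ell=2$. Then $(k-1)d\geq2q>k$, so $d=2$.

The terms are thus consecutive odd integers, of which $U$ are negative and $V$ are positive, say. We have $U+V=k$ and $n=1-2U$, and $U$ is even because the product is positive. Put $r=|U-V|$. As in \cite{Pratt}, we cancel pairs of opposite terms and find that the product of the $r$ positive odd numbers
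\begin{align}\label{eq:unpaired}
k-r+1,\ k-r+3,\ \ldots,\ k+r-1
\end{align}
is a square.

Let $k_1$ be an effective constant such that Theorem \ref{thm:general} applies with $\ell=2$ to every length at least $k_1$. We may assume $k\geq2k_1^2$. If $r\geq k_1$, then that theorem, applied to the progression \eqref{eq:unpaired}, gives $k+r-1\leq5r/4$. This is impossible since $r\leq k$. Lemma \ref{lem:odd} excludes $2\leq r<k_1$.

If $r=0$, then $k=2U$ is a multiple of $4$ and $n=1-k$. If $r=1$, then \eqref{eq:unpaired} shows that $k$ is an odd square, so $k\equiv1\pmod4$. The even number $U=(k\pm1)/2$ must then be $(k-1)/2$, and $n=2-k$.
\end{proof}

\section{Two lemmas, and the proof of Proposition \ref{prop:main}}\label{sec:prop}

R\'emond's theorem \cite[Th\'eor\`eme 1.1]{Rem} is the following. If $F\in\mathbb Z[X,Y]$ has degree $D$ and coefficients of absolute value at most $H$, where $H\geq3$, then the set of zeros of $F$ in $\mathbb Q^2$ is either infinite or of size at most $\exp(5^{D^4}\log H\log\log H)$. We apply it to one family of curves.

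\begin{lemma}\label{lem:curve}
Let $\ell\geq2$, $B\neq0$ and $0<c_1<\cdots<c_5$ be integers, and let $H\geq\max(|B|,(1+c_5)^5)$. Then the equation
\begin{align}\label{eq:curve}
BY^\ell=\prod_{j=1}^5(1+c_jX)
\end{align}
has at most $\exp(5^{(\ell+3)^4}\log H\log\log H)$ solutions $(X,Y)\in\mathbb Q^2$.
\end{lemma}

\begin{proof}
The right-hand side has five simple zeros. So the curve is geometrically irreducible, and $X$ defines a map of degree $\ell$ that is totally ramified over these zeros. By the Riemann--Hurwitz formula its genus $g$ satisfies $2g-2\geq-2\ell+5(\ell-1)>0$. Faltings' theorem \cite{Fal} shows that there are finitely many solutions, and R\'emond's bound applies with $D=\max(\ell,5)\leq\ell+3$.
\end{proof}

From now on we assume the hypotheses of Proposition \ref{prop:main}. Put
\[
z=(\log k)^{1/2},\qquad L=(\log k)^2,\qquad f_i=\prod_{z<p\leq k}p^{v_p(N_i)}\quad(i\in S).
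\]
A \emph{block} is a set of six indices $i_0<\cdots<i_5$ in $S$ at which $f_i$ takes a common value $f$. By \eqref{eq:gcd} there are integers $c_j$ with
\begin{align}\label{eq:block}
i_j=i_0+c_jf,\qquad 0=c_0<c_1<\cdots<c_5.
\end{align}
In particular $f<k/5$. We call the block \emph{short} if $c_5\leq L$, and \emph{long} otherwise.

\begin{lemma}\label{lem:blocks}
There are at least $k/\log k$ pairwise disjoint short blocks.
\end{lemma}

\begin{proof}
Take $I$ from Lemma \ref{lem:erdos}. For each $f$, list the indices $i\in I$ with $f_i=f$ in increasing order, and cut the list into consecutive blocks, leaving at most five indices over. Let $J$ be the set of all leftover indices.

The $j$-th smallest of the numbers $f_i$ with $i\in J$ is at least $j/5$. Their product divides $k!$ and has no prime factor up to $z$. Therefore
\[
\frac{|J|!}{5^k}\leq\prod_{i\in J}f_i\leq k!\prod_{p\leq z}p^{-\lfloor k/p\rfloor}.
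\]
Since $k!/|J|!\leq k^{k-|J|}$, Mertens' estimate gives
\[
(k-|J|)\log k\geq k\log z-O(k)=\tfrac12k\log\log k-O(k).
\]
On the other hand, $(k-|I|)\log k\leq\frac13k\log\log k+O(k)$. So the number of blocks we have cut is
\[
\frac{|I|-|J|}{6}\geq\frac{k\log\log k}{36\log k}-O\Big(\frac{k}{\log k}\Big).
\]
For a given $f$, our blocks span disjoint subintervals of $[0,k]$, so at most $k/(Lf)$ of them are long. Summing over $f<k$ gives $O(k/\log k)$ long blocks in all, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Given a short block, set $X=fd/N_{i_0}$. By \eqref{eq:block},
\[
1+c_jX=N_{i_j}/N_{i_0}\qquad(1\leq j\leq5).
\]
The valuation of this ratio is zero at the primes in $(z,k]$, and by \eqref{eq:large primes} it is a multiple of $\ell$ at the primes exceeding $k$. Multiply the five ratios and reduce the exponents of the primes $p\leq z$ modulo $\ell$. We obtain a rational solution $(X,Y)$ of \eqref{eq:curve}, where $B$ is a positive or negative divisor of $\prod_{p\leq z}p^\ell$.

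Let $H=\exp((\log k)^{2/3})$. For large $k$ we have $|B|\leq3^{\ell z}\leq H$ and $(1+L)^5\leq H$, so there are at most $2H^2$ choices for $(B,c_1,\ldots,c_5)$. The bound on $\ell$ gives $5^{(\ell+3)^4}=(\log k)^{o(1)}$. By Lemma \ref{lem:curve}, the number of possible tuples $(B,c_1,\ldots,c_5,X,Y)$ is therefore at most
\[
2H^2\exp\big((\log k)^{2/3+o(1)}\big)<\frac{k}{\log k}.
\]

By Lemma \ref{lem:blocks}, two disjoint short blocks give the same tuple. Call them $\{i_j\}$ and $\{i_j'\}$, with common values $f$ and $f'$. For $0\leq j\leq5$ the integer
\[
w_j:=\frac{N_{i_j}}{f}=\frac dX+c_jd=\frac{N_{i'_j}}{f'}
\]
divides two different terms, so $|w_j|<k$ by \eqref{eq:gcd}. Hence $5d\leq w_5-w_0<2k$, and
\[
M\leq f|w_0|+kd<\frac{k^2}{5}+\frac{2k^2}{5}<k^2.
\]
If a prime $p>k$ divided some $N_i$ with $i\in S$, then \eqref{eq:large primes} would give $|N_i|\geq p^\ell>k^2$. So every such $N_i$ is $k$-smooth.
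\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} M. A. Bennett and S. Siksek, \emph{A conjecture of Erd\H{o}s, supersingular primes and short character sums}, Ann. of Math. (2) \textbf{191} (2020), 355--392.

\bibitem{BGP} E. Bombieri, A. Granville and J. Pintz, \emph{Squares in arithmetic progressions}, Duke Math. J. \textbf{66} (1992), 369--385.

\bibitem{DM} H. Darmon and L. Merel, \emph{Winding quotients and some variants of Fermat's last theorem}, J. Reine Angew. Math. \textbf{490} (1997), 81--100.

\bibitem{Dav} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, New York, 2000.

\bibitem{Erd39} P. Erd\H{o}s, \emph{Note on products of consecutive integers}, J. London Math. Soc. \textbf{14} (1939), 194--198.

\bibitem{Erd55} P. Erd\H{o}s, \emph{On the product of consecutive integers. III}, Indag. Math. \textbf{17} (1955), 85--90.

\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, \emph{The product of consecutive integers is never a power}, Illinois J. Math. \textbf{19} (1975), 292--301.

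\bibitem{Fal} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{Han} D. Hanson, \emph{On the product of the primes}, Canad. Math. Bull. \textbf{15} (1972), 33--37.

\bibitem{KM} Z. Kelley and R. Meka, \emph{Strong bounds for $3$-progressions}, Proc. 64th IEEE Symposium on Foundations of Computer Science, 2023.

\bibitem{Pratt24} K. Pratt, \emph{Nontrivial rational points on Erd\H{o}s--Selfridge curves}, arXiv:2411.05221 (2024).

\bibitem{Pratt} K. Pratt, \emph{Perfect powers with small exponents from products of terms in progression}, arXiv:2611.33008 (2026).

\bibitem{Rem} G. R\'emond, \emph{Nombre de points rationnels des courbes}, Proc. London Math. Soc. (3) \textbf{101} (2010), 759--794.

\bibitem{Sar} N. Saradha, \emph{On perfect powers in products with terms from arithmetic progressions}, Acta Arith. \textbf{82} (1997), 147--172.

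\bibitem{ST} T. N. Shorey and R. Tijdeman, \emph{Perfect powers in products of terms in an arithmetical progression}, Compositio Math. \textbf{75} (1990), 307--344.

\bibitem{Xu} S. Xu, \emph{A conjecture of Erd\H{o}s on products of terms in arithmetic progression}, arXiv:2612.26206 (2026).

\end{thebibliography}

\end{document}
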